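\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Rp}{Re}

\title[A short proof of Fazzari's bounds]{A short proof of Fazzari's bounds for the joint second moment of $\zeta$ and $\zeta'/\zeta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Riemann Hypothesis, Fazzari bounded from above and below the mean square of $\frac{\zeta'}{\zeta}(\frac12+\frac{a}{\log T}+it)$ against the weight $|\zeta(\frac12+it)|^2$. We give a short proof of his theorem, with a smaller error term in the lower bound. A pointwise differential inequality replaces the analysis of sums over zeros, and every integral that remains is evaluated by the mean value theorem for Dirichlet series.
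\end{abstract}

\maketitle

\section{Introduction}

Montgomery's pair correlation conjecture \cite{Montgomery} describes the differences between ordinates of zeros of $\zeta$ on the scale of their mean spacing. Goldston, Gonek and Montgomery \cite{GGM} found that, under the Riemann Hypothesis (RH), it can be restated as an asymptotic formula for the mean square of $\zeta'/\zeta$ at distance $a/\log T$ from the critical line. To see how large values of $\zeta$ affect the nearby zeros, Fazzari \cite{Fazzari} introduced the weighted analogue
$$ I_{|\zeta|^2}(a;T):=\int_T^{2T}\left|\frac{\zeta'}{\zeta}\left(\frac12+\frac{a}{\log T}+it\right)\right|^2|\zeta(\tfrac12+it)|^2\,dt. $$
He observed that the ratios conjecture \cite{CFZ} predicts $I_{|\zeta|^2}(a;T)\sim f(a)T(\log T)^3$, for an explicit function $f(a)=\frac13-\frac{5}{24}a+\frac{3}{40}a^2+O(a^3)$. On RH alone, he obtained lower and upper bounds with the constants
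\begin{align}
f_1(a)&:=\frac{-a^3+5a^2-10a-10(e^{-a}-1)}{2a^3}=-\frac12+\frac52\int_0^1(1-x)^2e^{-ax}\,dx,\label{f1}\\
f_2(a)&:=\frac{e^a-e^{-a}(2a^2+2a+1)}{4a^3}=e^a\int_0^1x^2e^{-2ax}\,dx.\label{f2}
\end{align}
We give a simpler proof of his result \cite[Theorem 1]{Fazzari}, in a slightly stronger form.

\begin{thm}\label{main}
Assume RH and fix $A>0$. Uniformly for $0<a\le A$, as $T\to\infty$,
$$ f_1(a)+O\bigg(\frac{1}{a\sqrt{\log T}}\bigg)\le\frac{I_{|\zeta|^2}(a;T)}{T(\log T)^3}\le f_2(a)+O\bigg(\frac1{\log T}\bigg). $$
If $a=o(1)$, then $f_1(a)$ and $f_2(a)$ may be replaced by $\frac13-\frac{5a}{24}$ and $\frac13-\frac a6+\frac{a^2}{15}$ respectively.
\end{thm}

The statement in \cite{Fazzari} assumes $a\gg(\log T)^{-1/4+\varepsilon}$ and has the error $O((\log T)^{-\varepsilon})$ on the left. In that range our error is $O((\log T)^{-1/4-\varepsilon})$. The last sentence of Theorem \ref{main} follows from the displayed bounds, because
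$$ f_1(a)=\frac13-\frac{5a}{24}+\frac{a^2}{24}-\frac{a^3}{144}+O(a^4),\qquad f_2(a)=\frac13-\frac a6+\frac{a^2}{15}-\frac{a^3}{60}+O(a^4). $$

Nearly all the work in \cite{Fazzari}, the only earlier proof that we know, goes into the lower bound. Following \cite{GGM}, the identity $|w|^2=2(\Rp w)^2-\Rp w^2$ is used there to produce a double sum over zeros and two twisted second moments. The double sum is truncated and reduced to its diagonal. The diagonal is then localized and evaluated with a uniform version of Gonek's formula \cite{Gonek} for the discrete second moment of $\zeta$, followed by a residue calculation. The twisted moments are treated with the functional equation, a stationary phase lemma and divisor sums.

We keep the identity and the idea of discarding off-diagonal terms, and make two changes. First, the Poisson kernel $p=\alpha/(\alpha^2+x^2)$ satisfies $2p^2=p/\alpha-\partial p/\partial\alpha$. Hence the diagonal is, for each $t$, a linear expression in $\zeta'/\zeta$ and its derivative. No sum over zeros has to be truncated or averaged, and Gonek's formula is not needed. The resulting inequality says that $|\xi(\frac12+\alpha+it)|^2$ is convex in $\alpha^2$, where $\xi$ is the completed zeta function. This consequence of RH is classical: it follows from the generalized Laguerre inequalities, which go back to Jensen and P\'olya (see \cite[Theorem 2.4 and (2.11)]{Csordas}).

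Second, we compute the twisted moments together, by replacing $\zeta(\frac12-it)$ with its partial sum of length $T$. The functional equation, stationary phase and divisor sums then drop out of the calculation. The device of moving the contour and applying the Montgomery--Vaughan theorem is borrowed from the study of discrete moments; see Milinovich and Ng \cite{MN}.

Section \ref{lower} lists the textbook facts that we use and proves the lower bound. Section \ref{upper} contains the upper bound. There the argument is Fazzari's, which was already short; we derive its two inputs from the same list of facts.

\section{Lower bound}\label{lower}

From now on we assume RH and write
$$ L=\log T,\qquad \alpha=a/L,\qquad s=\sigma+it\quad\text{with } T\le t\le 2T. $$
Here $0<a\le A$, $T$ is large, and all constants depend at most on $A$.

\begin{prop}\label{proplower}
We have $I_{|\zeta|^2}(a;T)\ge f_1(a)TL^3+O(TL^{5/2}/a)$.
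\end{prop}

Apart from Mertens' estimate $\sum_{n\le y}\Lambda(n)/n=\log y+O(1)$, we use only the following standard facts.

\smallskip
(i) By the Hadamard product \cite[Chapter 12]{Davenport}, for $\frac12<\sigma\le2$,
\begin{equation}\label{hadamard}
\Rp\frac{\zeta'}{\zeta}(s)+\Rp G(s)=\sum_\gamma\frac{\sigma-\frac12}{(\sigma-\frac12)^2+(t-\gamma)^2}.
\end{equation}
The sum is over the zeros $\frac12+i\gamma$ with multiplicity, and $G(s)=\frac1{s-1}-\frac12\log\pi+\frac12\frac{\Gamma'}{\Gamma}(\frac s2+1)$. Stirling's formula gives $G(s)=\frac L2+O(1)$ and $G'(s)=O(1)$. Since the sum is positive, $\frac{\partial}{\partial\sigma}\log|\zeta(s)|\ge-\frac L2+O(1)$. Integrating, we obtain (as in \cite{Sound})
\begin{equation}\label{ratio}
|\zeta(s)|\le e^{a/2+O(1/L)}|\zeta(s+\alpha)|\qquad(\tfrac12\le\sigma\le\tfrac32),
\end{equation}
where the case $\sigma=\frac12$ follows by continuity.

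\smallskip
(ii) For $k=0,1,2$ and $\frac12\le\sigma\le1+(A+1)/L$,
\begin{align}
\zeta^{(k)}(s)&=\sum_{n\le T}\frac{(-\log n)^k}{n^s}+O(T^{-\sigma}L^k),\label{approx}\\
\zeta^{(k)}(s)&\ll T^{(1-\sigma)/2}L^{k+1}.\label{convex}
\end{align}
For $k=0$ these hold in a wider region, by \cite[Theorem 4.11]{Titchmarsh} and the convexity bound \cite[Theorem 1.9]{Ivic}. Cauchy's estimate on circles of radius $1/L$ gives the other cases.

\smallskip
(iii) For absolutely summable real sequences $(u_n)$ and $(v_n)$,
\begin{equation}\label{MV}
\int_T^{2T}\Big(\sum_n u_nn^{-it}\Big)\Big(\sum_n v_nn^{it}\Big)dt=T\sum_nu_nv_n+O\bigg(\Big(\sum_nnu_n^2\sum_nnv_n^2\Big)^{1/2}\bigg).
\end{equation}
When $u=v$ this is the mean value theorem of Montgomery and Vaughan \cite[Corollary 3]{MV}. In general, scale the sequences so that $\sum nu_n^2=\sum nv_n^2=1$ and polarize.

\smallskip
Our first lemma bounds $|\zeta'/\zeta|^2$ from below, pointwise, by the real part of a holomorphic function.

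\begin{lemma}\label{pointwise}
For $s=\frac12+\alpha+it$, put $w=\frac{\zeta'}{\zeta}(s)$ and
$$ R(t):=\frac{L^2}{2}\Big(\frac1a-1\Big)+L\Big(\frac1a-2\Big)\Rp\frac{\zeta'}{\zeta}(s)-\Rp\frac{\zeta''}{\zeta}(s). $$
There is a constant $C>0$ such that $(1+C/L)|w|^2\ge R(t)-CL/a$.
\end{lemma}

\begin{proof}
Let $p_\gamma=\alpha/(\alpha^2+(t-\gamma)^2)$ and $P=\sum_\gamma p_\gamma$. Direct differentiation gives $\partial_\alpha p_\gamma=p_\gamma/\alpha-2p_\gamma^2$. We may sum this over $\gamma$, since $\sum\gamma^{-2}<\infty$ makes the series converge locally uniformly in $\alpha>0$. As every $p_\gamma$ is positive,
\begin{equation}\label{positive}
\Delta(t):=2P^2+\partial_\alpha P-\frac P\alpha=2P^2-2\sum_\gamma p_\gamma^2\ge0.
\end{equation}
On the other hand, \eqref{hadamard} and its derivative in $\sigma$ give
$$ P=\Rp w+\frac L2+O(1),\qquad\partial_\alpha P=\Rp\frac{\zeta''}{\zeta}(s)-\Rp w^2+O(1). $$
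In particular $2P^2=2(\Rp w)^2+2L\Rp w+\frac12L^2+O(|w|+L)$. We insert these formulas into the definition of $\Delta$, and use $2(\Rp w)^2-\Rp w^2=|w|^2$ and $|w|\le L+|w|^2/L$. The result is
\begin{equation}\label{Delta}
\Delta(t)=|w|^2-R(t)+O\Big(\frac{|w|^2}{L}+\frac La\Big),
\end{equation}
so the lemma follows from \eqref{positive}.
\end{proof}

The second lemma computes the weighted means of the three terms of $R(t)$.

\begin{lemma}\label{mean}
For $k=0,1,2$,
$$ J_k:=(-1)^k\int_T^{2T}\frac{\zeta^{(k)}}{\zeta}(\tfrac12+\alpha+it)\,|\zeta(\tfrac12+it)|^2dt=m_kTL^{k+1}+O(TL^{k+1/2}), $$
where $m_0=1$ and $m_k=\int_0^1kx^{k-1}(1-x)e^{-ax}dx$ for $k=1,2$.
\end{lemma}

\begin{proof}
Let $\Lambda_k(n)$ be the Dirichlet coefficients of $(-1)^k\zeta^{(k)}/\zeta$. Thus $\Lambda_0$ is the indicator of $n=1$, $\Lambda_1=\Lambda$ and $\Lambda_2=\Lambda\log+\Lambda*\Lambda$. These are nonnegative, and $\sum_{d\mid n}\Lambda_k(d)=(\log n)^k$. Define
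$$ F(s)=(-1)^k\zeta^{(k)}(s+\alpha)\frac{\zeta(s)}{\zeta(s+\alpha)},\qquad D(s)=\sum_{n\le T}n^{s-1}. $$
For $\sigma>1$ we have $F(s)=\sum b(n)n^{-s}$, where
$$ 0\le b(n)=\sum_{d\mid n}\Lambda_k(d)d^{-\alpha}\le(\log n)^k. $$

Put $c=1+1/L$. By RH, $F$ is holomorphic on the rectangle $\frac12\le\sigma\le c$, $T\le t\le2T$. There $F(s)\ll T^{(1-\sigma)/2}L^{k+1}$ by \eqref{ratio} and \eqref{convex}, and trivially $D(s)\ll T^\sigma$. Since $\zeta(\frac12-it)=D(\frac12+it)+O(T^{-1/2})$ by \eqref{approx},
$$ J_k=\int_T^{2T}F(\tfrac12+it)D(\tfrac12+it)\,dt+O(T^{3/4}L^{k+1}). $$
Move the path of integration to $\sigma=c$. The horizontal sides contribute
$$ \ll L^{k+1}\int_{1/2}^cT^{(1+\sigma)/2}d\sigma\ll TL^k. $$
On the new path apply \eqref{MV} with $u_n=b(n)n^{-c}$, and with $v_n=n^{c-1}$ for $n\le T$ and $v_n=0$ otherwise. Here $\sum nu_n^2\le\sum(\log n)^{2k}n^{-1-2/L}\ll L^{2k+1}$ and $\sum nv_n^2\ll T^2$. Therefore
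$$ J_k=T\sum_{n\le T}\frac{b(n)}n+O(TL^{k+1/2}). $$

It remains to evaluate
\begin{equation}\label{diagonal}
\sum_{n\le T}\frac{b(n)}n=\sum_{d\le T}\frac{\Lambda_k(d)}{d^{1+\alpha}}\Big(\log\frac Td+O(1)\Big).
\end{equation}
For $k=0$ this is $L+O(1)$. For $k=1,2$ we have
$$ S_k(x):=\sum_{d\le T^x}\frac{\Lambda_k(d)}d=(xL)^k+O(L^{k-1})\qquad(0\le x\le1). $$
Indeed, the case $k=1$ is Mertens' estimate, and it implies
$$ S_2(x)=\sum_{d\le T^x}\frac{\Lambda(d)}d\Big(\log d+\log\frac{T^x}d+O(1)\Big)=(xL)^2+O(L). $$
By partial summation, \eqref{diagonal} equals
\[ L\int_0^1(1-x)e^{-ax}\,dS_k(x)+O(L^k)=m_kL^{k+1}+O(L^k).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplower}]
Let $K=\int_0^1(1-x)^2e^{-ax}dx$. Then $2m_1-m_2=2K$, and an integration by parts gives $m_1=\frac12-\frac a2K$. Hence, by \eqref{f1},
$$ \frac12\Big(\frac1a-1\Big)-\Big(\frac1a-2\Big)m_1-m_2=-\frac12+\frac52K=f_1(a). $$
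Lemma \ref{mean} therefore shows that
\begin{equation}\label{meanR}
\int_T^{2T}R(t)|\zeta(\tfrac12+it)|^2dt=f_1(a)TL^3+O(TL^{5/2}/a).
\end{equation}
Integrate the inequality of Lemma \ref{pointwise} against $|\zeta(\frac12+it)|^2dt$. The term $CL/a$ contributes $O(TL^2/a)$, so
$$ (1+C/L)\,I_{|\zeta|^2}(a;T)\ge f_1(a)TL^3+O(TL^{5/2}/a). $$
As $f_1$ is bounded, dividing by $1+C/L$ finishes the proof.
\end{proof}

\section{Upper bound}\label{upper}

The next proposition completes the proof of Theorem \ref{main}. As in \cite[Section 3]{Fazzari}, we move the weight to the line $\sigma=\frac12+\alpha$, where it cancels the denominator.

\begin{prop}\label{propupper}
We have $I_{|\zeta|^2}(a;T)\le f_2(a)TL^3+O(TL^2)$.
\end{prop}

\begin{proof}
Let $s=\frac12+\alpha+it$ and $0\le j,k\le2$. In $L^2[T,2T]$, the error term in \eqref{approx} has norm $O(L^k)$, while the sum has norm $O(T^{1/2}L^{k+1/2})$ by \eqref{MV}. So the Cauchy--Schwarz inequality and \eqref{MV} give Ingham's formula \cite{Ingham}
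\begin{equation}\label{ingham}
\begin{split}
\int_T^{2T}\zeta^{(j)}(s)\overline{\zeta^{(k)}(s)}\,dt&=T\sum_{n\le T}\frac{(-\log n)^{j+k}}{n^{1+2\alpha}}+O(TL^{j+k})\\
&=TL^{j+k+1}\int_0^1(-x)^{j+k}e^{-2ax}dx+O(TL^{j+k}).
\end{split}
\end{equation}
By \eqref{ratio}, the case $j=k=1$ of \eqref{ingham}, and \eqref{f2},
\[ I_{|\zeta|^2}(a;T)\le e^{a+O(1/L)}\int_T^{2T}|\zeta'(s)|^2dt=f_2(a)TL^3+O(TL^2).\qedhere \]
\end{proof}

\begin{remark}
Although this is not needed for Theorem \ref{main}, the same formulas show that the lower bound is sharp to first order in $a$. Since $\Delta\ge0$, \eqref{ratio} gives
$$ \int_T^{2T}\Delta(t)|\zeta(\tfrac12+it)|^2dt\le e^{a+O(1/L)}\int_T^{2T}\Delta(t)|\zeta(\tfrac12+\alpha+it)|^2dt. $$
Insert \eqref{Delta} on both sides. On the left use \eqref{meanR} and $I_{|\zeta|^2}(a;T)\ll TL^3$. On the right all denominators cancel, and \eqref{ingham} applies. With $y=1-2x$ we get
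$$ \frac{I_{|\zeta|^2}(a;T)}{TL^3}-f_1(a)\le\frac14\int_{-1}^1\Big(y^2-\frac ya\Big)e^{ay}dy+O\Big(\frac1{a\sqrt L}\Big). $$
The main term on the right is $\frac{a^2}{30}+O(a^4)$. As $\frac1{24}+\frac1{30}=\frac3{40}$, this upper bound matches the conjectured $f(a)$ through the term in $a^2$. Together with Proposition \ref{proplower}, it proves on RH that
$$ \frac{I_{|\zeta|^2}(a;T)}{T(\log T)^3}=\frac13-\frac{5a}{24}+O\Big(a^2+\frac1{a\sqrt{\log T}}\Big). $$
\end{remark}

\end{document}
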